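\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\sc Exact Thresholds for the Decay of Correlations in Sparse Graph Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudekar and Macris proved that the correlations of the optimal decoder decay exponentially for every bounded degree low-density generator-matrix (LDGM) code at high enough noise, and for every bounded degree low-density parity-check (LDPC) code at low enough noise. We find the exact extent of both regimes, for every binary-input memoryless symmetric channel. Let $\lambda=(l_{\max}-1)\theta$ for LDGM codes and $\lambda=(k_{\max}-1)B$ for LDPC codes, where $l_{\max}$ is the largest information-bit degree, $k_{\max}$ the largest check degree, $\theta$ the $\chi^2$-capacity of the channel and $B$ its Bhattacharyya parameter. If $\lambda<1$, correlations decay exponentially, even between one bit and the whole exterior of a ball. If $\lambda=1$, pair correlations decay at least polynomially. If $\lambda>1$, there are codes in which arbitrarily distant bits have correlations bounded away from zero. It follows that density evolution computes the optimal GEXIT curve whenever $\lambda<1$. For regular LDPC codes of variable degree at least three and large fixed girth, we extend exponential decay to all noise levels below the belief propagation threshold.
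\end{abstract}

\section{\sc Introduction}

Codes on sparse graphs are decoded in practice by belief propagation (BP), which estimates a bit from the channel outputs in a neighborhood of that bit. The optimal (MAP) decoder uses all outputs. The BP decoder can be analyzed by density evolution \cite{RU}, and the analysis carries over to the MAP decoder when distant bits are nearly independent under the posterior measure. One would therefore like to know at which noise levels this independence is guaranteed by sparsity alone.

Kudekar and Macris \cite{KM} showed, by cluster expansions, that such noise levels exist. Their main theorem states that the average covariance of two code-bits decays exponentially with their distance, for any bounded degree LDGM code at high enough noise and any bounded degree LDPC code at low enough noise. The admissible noise depends on both maximal degrees $l_{\max}$ and $k_{\max}$, and the channel must satisfy moment conditions. They left open the two opposite regimes, LDGM codes at low noise and LDPC codes at high noise.

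Much has since been learned about random ensembles by other methods, see for example \cite{CKPZ}, \cite{GMU}, \cite{MV}. For arbitrary fixed codes, the best results we know are the following. The information-percolation bound of Polyanskiy and Wu \cite{PW} (see also Abbe and Boix \cite{AB}) gives decay for LDGM codes when $(l_{\max}-1)(k_{\max}-1)\theta<1$, where $\theta$ is the $\chi^2$-capacity of the channel. Yang, Kim, Vijay and Lee \cite{YKVL} recently bounded a related quantity, the conditional mutual information of noisy quantum LDPC states. For bit-flip noise with Bhattacharyya parameter $B$, their weak noise condition reads $e\,l_{\max}k_{\max}B<0.2$, and they report $3B<1$ in the special case of the toric code. Their strong noise condition is that of \cite{PW}.

In this work we prove decay under the conditions $(l_{\max}-1)\theta\le 1$ for LDGM codes and $(k_{\max}-1)B\le1$ for LDPC codes. In each case one of the two degrees has disappeared, and it need not even be bounded. We also prove that for no channel can either condition be relaxed. In particular there is no general decay theorem in the two regimes left open in \cite{KM}.

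The proofs use no expansion. For LDGM codes we combine the strong data processing step of \cite{PW} with Gaussian elimination. The new point is to follow the \emph{dimension} of a space of parities instead of the size of a percolation cluster, and this is what removes $k_{\max}$. For LDPC codes we exchange two replicas on a part of their disagreement set. This idea goes back to van den Berg \cite{vdB}, and a coupling of this kind is used in \cite{YKVL}. We perform the exchange on a \emph{minimal codeword} instead of a connected component. This gives access to the enumeration of Dumer, Kovalev and Pryadko \cite{DKP}, who obtained the condition $(k_{\max}-1)B<1$ for block decoding of codes with large minimum distance. The two threshold values are familiar from trees, as the Kesten--Stigum bound \cite{EKPS} and the stability condition \cite{RSU}. The latter is also known to limit the MAP decoding of cycle codes and of random ensembles \cite{DZ}, \cite{LU}. Our counterexamples turn these instabilities into correlations between two single bits.

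Section \ref{s2} contains the definitions and the statements. Decay is proved in section \ref{s3} for LDGM codes and in section \ref{s4} for LDPC codes. The counterexamples are constructed in section \ref{s5}. Two combinatorial lemmas are proved in the appendix.

\section{\sc Models and Main Results}\label{s2}

We fix a binary-input memoryless symmetric channel $W$ with inputs $\pm1$. An output $y$ is represented by its half-loglikelihood $l=\frac12\ln\frac{p(y|+1)}{p(y|-1)}$. Under the input $+1$ it takes values in $(-\infty,+\infty]$, and its law satisfies $c(-dl)=e^{-2l}c(dl)$. We set
\begin{equation}
B=\bE[e^{-l}]=\bE\sqrt{1-\tanh^2 l},\qquad \theta=\bE[\tanh^2 l]=\bE[\tanh l].
\end{equation}
Our only assumption is that the channel is neither useless nor noiseless, that is $0<B,\theta<1$. The binary symmetric channel BSC($\epsilon$) has $B=2\sqrt{\epsilon(1-\epsilon)}$ and $\theta=(1-2\epsilon)^2$. The erasure channel BEC($\epsilon$) has $B=\epsilon=1-\theta$. The Gaussian channel of variance $\sigma^2$ has $B=e^{-1/2\sigma^2}$.

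A code is given by a finite bipartite graph with code-bit nodes $i,j\in\{1,\dots,n\}$ and auxiliary nodes $a,b,\dots$. We write $\partial$ for neighborhoods and $\dist$ for the graph distance. In an LDGM code the auxiliary nodes carry independent uniform information bits $u_a=\pm1$, and $x_i=\prod_{a\in\partial i}u_a$. In an LDPC code they are checks, and $x$ is uniform among the solutions of $\prod_{i\in\partial a}x_i=1$ for all $a$. We assume that \emph{auxiliary nodes have degree at most $q+1$}, with $q\ge1$. In the notation of \cite{KM}, $q=l_{\max}-1$ for LDGM codes and $q=k_{\max}-1$ for LDPC codes. The degrees of code-bit nodes are arbitrary. The relevant parameter is
\begin{equation}
\lambda=q\theta\quad\text{(LDGM)},\qquad\qquad \lambda=qB\quad\text{(LDPC)}.
\end{equation}

Let $Y$ be the channel output and $\langle-\rangle$ the posterior average given $Y$. The extrinsic estimate $\langle x_i\rangle_0$ is computed from the outputs $Y_{\sim i}$ other than $Y_i$. By linearity and channel symmetry, the averages below may be computed under the assumption that the all-one word is sent. Entropies are in bits. The quantity studied in \cite{KM} is
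\[
C(i,j)=\bE\,\bigl|\langle x_ix_j\rangle-\langle x_i\rangle\langle x_j\rangle\bigr|.
\]
We control a larger one. Define the exterior of a ball around $i$ by
\[
V_r=(u_a:\dist(i,a)\ge 2r+1)\ \ \text{(LDGM)},\qquad V_r=(x_j:\dist(i,j)\ge 2r)\ \ \text{(LDPC)},
\]
and the point-to-set correlation by
\begin{equation}\label{psi}
\Psi_r(i)=\bE\,\bigl|\bE[x_i|Y,V_r]-\bE[x_i|Y]\bigr|=\bE\max_F\bigl|\langle x_iF\rangle-\langle x_i\rangle\langle F\rangle\bigr|.
\end{equation}
The maximum is over functions $F$ of $V_r$ with $|F|\le1$. Thus $C(i,j)\le\Psi_r(i)$ whenever $x_j$ is a function of $V_r$.

\begin{theorem}[Decay of correlations up to the threshold]\label{t1}
Take any code as above with $\lambda\le1$, any code-bit $i$ and any $r\ge1$.
\begin{itemize}
\item[(a)] For an LDGM code, $I(x_i;V_r|Y)\le\lambda^r$ and $\Psi_r(i)\le\sqrt{2\lambda^r}$.
\item[(b)] For an LDPC code, $\Psi_r(i)\le\lambda^r$.
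\end{itemize}
These bounds also hold with $Y_{\sim i}$ in place of $Y$. In particular
\[
C(i,j)\le\sqrt2\,\lambda^{\frac14\dist(i,j)-\frac12}\ \ \text{(LDGM)},\qquad C(i,j)\le\lambda^{\frac12\dist(i,j)}\ \ \text{(LDPC)}.
\]
\begin{itemize}
\item[(c)] If $\lambda=1$, then in both cases $C(i,j)\le c_1\dist(i,j)^{-1/2}$, where $c_1$ depends only on $q$ and the channel.
\end{itemize}
\end{theorem}

For LDGM codes on the BSC, for example, the proof in \cite{KM} requires $\theta<(4l_{\max}k_{\max})^{-2}$, while we need only $\theta\le(l_{\max}-1)^{-1}$. Nothing further can be gained:

\begin{theorem}[No decay beyond the threshold]\label{t2}
Fix one of the two families, and fix $q$ and a channel with $\lambda>1$. There is $c_2>0$, depending only on $q$ and the channel, with the following property. For every $d$ there is a code of that family, with auxiliary degrees at most $q+1$ and code-bit degrees at most $2$, which has two code-bits with $\dist(i,j)\ge d$ and $C(i,j)\ge c_2$.
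\end{theorem}

So for any given bounds $l_{\max},k_{\max}\ge2$, \emph{the correlation $C(i,j)$ tends to zero with the distance, uniformly over all codes, if and only if $\lambda\le1$}.

We next compare the MAP and BP decoders. Let $N_r$ be the code on the subgraph induced by the nodes within distance $2r+1$ (LDGM) or $2r$ (LDPC) of $i$, and let $\langle x_i\rangle_{0,N_r}$ be its extrinsic estimate. When $N_r$ is a tree this is the BP estimate. Consider a family of channels indexed by $\epsilon$ for which the numbers $T_{2p}=\frac{d}{d\epsilon}\bE[\tanh^{2p}l]$ are bounded in $p$, locally uniformly in $\epsilon$. For a code ensemble, the MAP-GEXIT function is the $\epsilon$-derivative of the average of $H(x|Y)/n$. Up to a constant normalization it equals \cite[sections 3 and 4.3]{KM}
\begin{equation}\label{gexit}
g_n(\epsilon)=\sum_{p\ge1}\frac{T_{2p}}{2p(2p-1)}\bigl(\bE[\langle x_i\rangle_0^{2p}]-1\bigr),
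\end{equation}
where the average includes the code and a uniformly chosen $i$. The density evolution value $g_r^{DE}(\epsilon)$ is the same series with the moments replaced by $\lim_n\bE[\langle x_i\rangle_{0,N_r}^{2p}]$.

\begin{corollary}[Local computation of the MAP estimate]\label{c1}
Let $\lambda<1$. For every code,
\begin{equation}\label{local}
\bE\,\bigl|\langle x_i\rangle_0-\langle x_i\rangle_{0,N_r}\bigr|\le\eta_r,
\end{equation}
where $\eta_r=2\sqrt{2\lambda^r}$ (LDGM) or $\eta_r=2\lambda^r$ (LDPC). For every standard LDGM or LDPC ensemble with bounded degrees, $\lim_{n}g_n(\epsilon)=\lim_rg_r^{DE}(\epsilon)$.
\end{corollary}

In \cite{KM} the decay had to beat the growth of the graph, so the corresponding corollary held in a smaller range than the theorem. The point-to-set bound removes this loss.

Finally, the LDPC codes of Theorem \ref{t2} have variable nodes of degree two. With larger variable degree and no short cycles, decay persists much further.

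\begin{theorem}[Large girth]\label{t3}
Let $d_v\ge3$, and suppose that the error probability of density evolution for the $(d_v,d_c)$-regular LDPC ensemble tends to zero on the channel. For every $A>0$ there is $g$ such that every $(d_v,d_c)$-regular LDPC code of girth at least $g$ satisfies $\Psi_r(i)\le4e^{-Ar}$ for all $i$ and all $r\ge1$.
\end{theorem}

The girth does not depend on $r$ or $n$, so the bound holds at distances far beyond the tree-like range. For $(3,6)$ codes on the BSC, Theorem \ref{t1} covers $\epsilon\le0.0101$, and Theorem \ref{t3} reaches the BP threshold $\epsilon\approx0.084$.

\section{\sc LDGM Codes: High Noise}\label{s3}

Sets of auxiliary nodes form a vector space over $\mathbb F_2$ under symmetric difference. For such a set $A$ let $u_A=\prod_{a\in A}u_a$, and for a subspace $U$ let $u_U=(u_A)_{A\in U}$. Note that $x_j=u_{\partial j}$ and $H(u_U)=\dim U$.

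We first define an exploration of the graph. Declare each code-bit $j\ne i$ \emph{open} with probability $p$, independently. Start from $U_0=\mathrm{span}\{\partial i\}$ and $R_0=\{1,\dots,n\}\setminus\{i\}$. Given $(U_t,R_t)$, choose by a fixed rule a set $P_t$ of $\dim U_t$ auxiliary nodes such that $A\mapsto A\cap P_t$ is a bijection from $U_t$ onto the subsets of $P_t$. The pivots of a Gaussian elimination form such a set. Let $Q_t$ consist of the bits of $R_t$ adjacent to $P_t$, and put
\begin{gather*}
U_t^+=U_t+\mathrm{span}\{\partial j: j\in Q_t\text{ open}\},\\
U_{t+1}=\{A\in U_t^+:A\cap P_t=\emptyset\},\qquad R_{t+1}=R_t\setminus Q_t.
\end{gather*}
The following lemma is proved in appendix \ref{a1}.

\begin{lemma}\label{l1}
The bits outside $R_t$ are within distance $2t$ of $i$, and the nodes of $P_t$ are within distance $2t+1$. Moreover $\dim U_t$ is stochastically dominated by the size $Z_t$ of generation $t$ in a Galton--Watson process with one ancestor and offspring law $\mathrm{Bin}(q,p)$.
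\end{lemma}

We have $\bE Z_t=(qp)^t$. If $qp=1$ and $p<1$, Kolmogorov's estimate gives $\bP(Z_t>0)=O(1/t)$ \cite{AN}.

We also need the strong data processing inequality: if $V\to x_j\to Y_j$ is a Markov chain, then
\begin{equation}\label{sdpi}
I(V;Y_j)\le\theta\,I(V;x_j).
\end{equation}
For the BSC this is due to Ahlswede and G\'acs \cite{AG}. The general case follows by conditioning on $|l_j|$, which is independent of $(V,x_j)$ and reduces the channel to a BSC with $1-2\epsilon=\tanh|l_j|$.

\begin{proof}[Proof of Theorem \ref{t1}, LDGM]
Let $V$ be any function of $V_r$. For a subspace $U$ and a set $R$ of code-bits, define
\[
J(U,R)=I(u_U;V|Y_R).
\]
This quantity has two properties.

\emph{Removing an output.} Let $j\in R$ and $R'=R\setminus\{j\}$. The chain rule, and \eqref{sdpi} applied conditionally on $(u_U,Y_{R'})$, give
\begin{align}
J(U,R)&\le I(u_U,Y_j;V|Y_{R'})=J(U,R')+I(Y_j;V|u_U,Y_{R'})\nonumber\\
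&\le J(U,R')+\theta\,I(x_j;V|u_U,Y_{R'})\nonumber\\
&=(1-\theta)\,J(U,R')+\theta\,J(U+\mathrm{span}\{\partial j\},R').\label{remove}
\end{align}

\emph{Eliminating an information bit.} Suppose that $a$ has no neighbor in $R$ and that $\dist(i,a)\le2r-1$. Let $U^a=\{A\in U:a\notin A\}$. Then
\begin{equation}\label{elim}
J(U,R)=J(U^a,R).
\end{equation}
Indeed, if $U^a\ne U$, pick $A\in U$ containing $a$. Then $u_U$ is equivalent to $(u_{U^a},u_A)$. None of $u_{U^a}$, $V$, $Y_R$ depends on $u_a$, so $u_A$ is independent of this triple.

Now run the exploration with $p=\theta$, and let $t<r$. Applying \eqref{remove} to each $j\in Q_t$ in turn bounds $J(U_t,R_t)$ by the average of $J(U_t^+,R_{t+1})$ over the states of the bits of $Q_t$. The nodes of $P_t$ have no neighbor in $R_{t+1}$, and by Lemma \ref{l1} they are within distance $2r-1$ of $i$. Applying \eqref{elim} to each of them gives $J(U_t^+,R_{t+1})=J(U_{t+1},R_{t+1})$. By induction,
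\[
I(x_i;V|Y_{\sim i})=J(U_0,R_0)\le\bE\,J(U_r,R_r)\le\bE\min\{Z_r,H(V)\}.
\]
The same bound holds for $I(x_i;V|Y)$, because
\[
I(x_i;V|Y)\le I(x_i,Y_i;V|Y_{\sim i})=I(x_i;V|Y_{\sim i}).
\]
By Pinsker's and Jensen's inequalities,
\[
\bE\,\bigl|\bE[x_i|Y,V]-\bE[x_i|Y]\bigr|\le\sqrt{2I(x_i;V|Y)},
\]
and likewise with $Y_{\sim i}$. Taking $V=V_r$ proves (a). Taking $V=x_j$ with $\dist(i,j)=2r+2$, so that $H(V)\le1$, gives $C(i,j)\le\sqrt{2\bP(Z_r>0)}$. This proves (c).
\end{proof}

\section{\sc LDPC Codes: Low Noise}\label{s4}

\subsection{A switching bound for the correlations}

We identify a codeword with the set of positions where it equals $-1$. A \emph{circuit} is a nonempty codeword that is minimal for inclusion. Removing a circuit from a codeword that contains it leaves a codeword, so every codeword is a disjoint union of circuits. Call two bits adjacent if they share a check. A circuit is connected, since each of its components is a codeword.

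Given $Y$, let $x,x'$ be independent samples of the posterior measure, and let $\Delta=\{j:x_j\ne x'_j\}$. This set is a codeword. Let $\mathcal A_r$ be the event that $\Delta$ contains a circuit which contains both $i$ and a bit at distance at least $2r$ from $i$.

\begin{lemma}\label{l2}
$\Psi_r(i)\le2\,\bP(\mathcal A_r)$. The same holds when $Y$ is replaced by $Y_{\sim i}$ on both sides.
\end{lemma}

\begin{proof}
Fix the output and a function $F$ as in \eqref{psi}. Then
\[
\langle x_iF\rangle-\langle x_i\rangle\langle F\rangle=\tfrac12\bigl\langle(x_i-x_i')(F(x)-F(x'))\bigr\rangle .
\]
Group the pairs $(x,x')$ according to $\Delta$. Those with $i\notin\Delta$ contribute nothing. If $i\in\Delta$ and $\mathcal A_r$ fails, choose a circuit $\gamma$ with $i\in\gamma\subset\Delta$, depending only on $\Delta$. It contains no bit of $V_r$.

Flip both $x$ and $x'$ on $\gamma$. This is an involution on the pairs of codewords with disagreement set $\Delta$. It exchanges $x_j$ and $x'_j$ for $j\in\gamma$, so it preserves the product of the two posterior weights. It also preserves $F(x)$ and $F(x')$, and it changes the sign of $x_i-x_i'$. These pairs therefore cancel. The remaining pairs contribute at most $2\langle\mathbf 1_{\mathcal A_r}\rangle$ in absolute value, whatever $F$ is.
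\end{proof}

The next lemma is a weighted form of the enumeration in \cite{DKP}. Its proof is in appendix \ref{a2}.

\begin{lemma}\label{l3}
For every $i$ we have $\sum_{\gamma\ni i}q^{-(|\gamma|-1)}\le1$, where the sum is over circuits.
\end{lemma}

\subsection{Decay of correlations up to the threshold}

Let $\tilde c(dl)=B^{-1}e^{-l}c(dl)$. This is a symmetric probability law on $\mathbb R$ with exponential tails. We write $\tilde\bE$ for averages over independent variables of law $\tilde c$, and $S_w$ for a sum of $w$ of them.

\begin{proof}[Proof of Theorem \ref{t1}, LDPC]
By Bayes' rule we may take $x$ to be the transmitted word, and by symmetry we may take it to be the all-one word. Then $\Delta$ is a posterior sample, and its weight is proportional to $\exp(-2\sum_{j\in\Delta}l_j)$.

Fix a circuit $\gamma\ni i$ and let $S=\sum_{j\in\gamma}l_j$. Removing $\gamma$ is a bijection from the codewords containing $\gamma$ onto those disjoint from $\gamma$. The total weight of the former is therefore $e^{-2S}$ times that of the latter. Hence
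\begin{equation}\label{circuit}
\bP(\gamma\subset\Delta)\le\bE\Bigl[\frac{e^{-2S}}{1+e^{-2S}}\Bigr]=\frac{B^{|\gamma|}}2\,\tilde\bE\Bigl[\frac1{\cosh S_{|\gamma|}}\Bigr].
\end{equation}
If $Y_i$ is omitted, the same holds with $|\gamma|-1$ in place of $|\gamma|$. In both cases $2\bP(\gamma\subset\Delta)\le B^{|\gamma|-1}$. A circuit that joins $i$ to distance $2r$ has at least $r+1$ bits, because it is connected. Lemmas \ref{l2} and \ref{l3} now give
\[
\Psi_r(i)\le\sum_{\gamma\ni i,\ |\gamma|>r}q^{-(|\gamma|-1)}\lambda^{|\gamma|-1}\le\lambda^r,
\]
which is (b).

Let $\lambda=1$. Keeping the last factor of \eqref{circuit}, we get
\[
\Psi_r(i)\le\sup_{w>r}\tilde\bE[1/\cosh S_w].
\]
If the channel is not a BEC, then $\tilde c$ is not a point mass. The Kolmogorov--Rogozin inequality \cite{Pet} then gives $\sup_y\bP(y\le S_w\le y+1)=O(w^{-1/2})$. Thus $\Psi_r(i)=O(r^{-1/2})$.

On the BEC, $\Delta$ consists of erased bits. Run the exploration of section \ref{s3} on the same graph, calling the erased bits open, so that $p=B$. Let $\gamma\ni i$ be a circuit of erased bits. Since $\gamma$ is a codeword, the sets $\partial j$, $j\in\gamma$, sum to zero, and we can define
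\[
A_t=\sum_{j\in\gamma\setminus R_t}\partial j=\sum_{j\in\gamma\cap R_t}\partial j .
\]
We have $A_0\in U_0$. If $A_t\in U_t$, the first expression shows that $A_{t+1}\in U_t^+$, and the second shows that $A_{t+1}$ avoids $P_t$. Hence $A_t\in U_t$ for all $t$.

If $\dim U_{r-1}=0$, then $\gamma\setminus R_{r-1}$ is a nonempty codeword, so it is all of $\gamma$. By Lemma \ref{l1}, $\gamma$ then stays within distance $2r-2$ of $i$. Therefore $\bP(\mathcal A_r)\le\bP(Z_{r-1}>0)=O(1/r)$, and (c) follows.
\end{proof}

\subsection{Density evolution and the MAP decoder}

The argument is the same for the two families.

\begin{proof}[Proof of Corollary \ref{c1}]
Assume that the all-one word is sent. Conditionally on $V_r$ being all ones, the extrinsic estimate of $x_i$ involves only the constraints and outputs in $N_r$. It is therefore the same function of the noise for the full code and for the code $N_r$. Theorem \ref{t1} applies to both codes, and the triangle inequality gives \eqref{local}.

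It follows that the $2p$-th moments of $\langle x_i\rangle_0$ and $\langle x_i\rangle_{0,N_r}$ differ by at most $2p\,\eta_r$, uniformly in $n$. In a standard ensemble $N_r$ converges in law to a random tree \cite{RU}, so the second of these moments has a limit as $n\to\infty$. Since $\eta_r\to0$, the limits $\lim_n\bE[\langle x_i\rangle_0^{2p}]$ and $\lim_r\lim_n\bE[\langle x_i\rangle_{0,N_r}^{2p}]$ exist and are equal. Dominated convergence in \eqref{gexit} concludes the proof.
\end{proof}

\subsection{Codes of large girth}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $z_t$ be the Bhattacharyya parameter of the variable-to-check message after $t$ steps of density evolution. By hypothesis $z_t\to0$. The standard bound $z_{t+1}\le B((d_c-1)z_t)^{d_v-1}$ \cite{RU} and $d_v\ge3$ show that the convergence is doubly exponential, as is well known. We can therefore fix $t$ such that
\[
2M\sqrt{z_t}\le e^{-A(2t+1)},\qquad M=(d_vd_c)^{2t+1}.
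\]
Suppose that the girth exceeds $4t$. Let $\hat x_j$ be the BP decision on the tree of radius $2t$ around $j$, with ties broken by independent coins. It is wrong with probability at most $z_t$. By channel symmetry, the error events of bits at mutual distances greater than $4t$ are independent. Both $(x,Y)$ and $(x',Y)$ are distributed as a transmitted word and its output, so these facts hold for the errors of $\hat x$ relative to either replica.

On $\mathcal A_r$ there is a path of adjacent bits of $\Delta$ from $i$ to distance at least $2r$. Put $j_1=i$. Let $j_{s+1}$ be the successor of the last bit of the path within distance $4t$ of $j_s$, as long as this successor exists. The bits $j_s$ are at mutual distances greater than $4t$, and $\dist(j_s,j_{s+1})=4t+2$. The last one is within distance $4t$ of the end of the path, so there are at least $w=\lceil r/(2t+1)\rceil$ of them.

There are at most $M^w$ possible sequences $j_1,\dots,j_w$. At each bit of $\Delta$, the decision $\hat x$ disagrees with one of the replicas. So it disagrees with one and the same replica on at least $w/2$ bits of the sequence. For a given sequence this has probability at most $2\cdot2^wz_t^{w/2}$. By Lemma \ref{l2},
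\[
\Psi_r(i)\le4\,(2M\sqrt{z_t})^w\le4e^{-Ar}.\qedhere
\]
\end{proof}

\section{\sc Persistence of Correlations beyond the Threshold}\label{s5}

Let $\lambda>1$, so that $q\ge2$. Let $G$ be a $(q+1)$-regular graph of girth $g$, with $N$ vertices and $n\ge N$ edges. Such graphs exist with $g$ arbitrarily large \cite{ES}. Taking the vertices as auxiliary nodes and the edges as code-bits defines both an LDGM and an LDPC code.

To \emph{cut} an edge $e=\{a,b\}$ means to replace it by two code-bits $i$ and $j$ of degree one, attached to $a$ and $b$ respectively. This preserves the auxiliary degrees, and $\dist(i,j)\ge2g$. We will show that some edge can be cut so that $C(i,j)\ge c_2$.

The edge is found by a global entropy balance, in the spirit of the area theorem \cite{MMRU}, after a small random perturbation of the code. Fix $s\in(0,1)$ with $\lambda'=(1-s)\lambda>1$. Let $T$ contain each edge with probability $s$, and let $\mathcal M$ contain each vertex with probability $\delta$, all independently. Entropies and estimates are conditional on $T$ and $\mathcal M$. We will choose $\delta$, and then a depth $t$, depending only on $q$ and the channel. If $g\ge2t+2$, the balls of radius $t$ around $a$ and $b$ in $G-e$ contain two disjoint complete $q$-ary trees of depth $t$.

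We write $h(m)$ for the entropy of a $\pm1$ variable with mean $m$, and we use the standard bounds
\begin{equation}\label{hb}
1-m^2\le h(m)\le\min\{1-m^2/2,\ \sqrt{1-m^2}\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}, LDGM]
\emph{Local estimate.} Let $O_e$ consist of $u_{\mathcal M}=(u_v)_{v\in\mathcal M}$ and the outputs $Y_f$ with $f\notin T\cup\{e\}$, and let $m_e=\bE[x_e|O_e]$. We bound $m_e$ from below with the linear estimator of \cite{EKPS}. Put $\tau_f=\mathbf 1_{f\notin T}\tanh l_f$ and
\[
\Phi_a=\sum_{v}\mathbf 1_{v\in\mathcal M}\,u_v\prod_{f\in[a,v]}\tau_f,\qquad\text{so that}\qquad u_a\Phi_a=\sum_{v}\mathbf 1_{v\in\mathcal M}\prod_{f\in[a,v]}x_f\tau_f .
\]
Here $v$ runs over the $q^t$ leaves of the tree rooted at $a$, and $[a,v]$ is the path to $v$. The variables $x_f\tau_f$ are independent, with first and second moments both equal to $(1-s)\theta$. Hence $\mu=\bE[u_a\Phi_a]=\delta\lambda'^{\,t}$, and we choose $t$ so that $\mu\ge1$. At most $q^{2t-k}$ ordered pairs of leaves have paths sharing exactly $k<t$ edges. Therefore
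\[
\bE[\Phi_a^2]\le\mu+\mu^2\sum_{k\ge0}\lambda'^{-k}\le K\mu^2,\qquad K=1+\frac{\lambda'}{\lambda'-1}.
\]
The variables $u_a\Phi_a$ and $u_b\Phi_b$ are independent, and $\Phi_a\Phi_b$ is a function of $O_e$. By Cauchy--Schwarz,
\[
\bE[m_e^2]\ge\frac{\bE[x_e\Phi_a\Phi_b]^2}{\bE[\Phi_a^2\Phi_b^2]}\ge K^{-2}.
\]
The sign of $l_e$ is uniform, and given $(O_e,|l_e|)$ it has mean $m_e\tanh|l_e|$. So \eqref{hb} gives $I(Y_e;O_e)\ge\theta/(2K^2)$. This bound does not depend on $\delta$.

\emph{Entropy balance.} Let $\mathsf C=I(x_e;Y_e)$ be the capacity. We have $I(x_e;Y_e|O_e)=\mathsf C-I(Y_e;O_e)$. Since the channel is memoryless,
\begin{align*}
I(u;Y)&\le\delta N+I(u;Y_{T^c}|u_{\mathcal M})+I(u;Y_T|Y_{T^c},u_{\mathcal M})\\
&\le\delta N+(1-s)n\mathsf C+s\sum_eI(x_e;Y_e|O_e)\le n\Bigl(\mathsf C+\delta-\frac{s\theta}{2K^2}\Bigr).
\end{align*}
Choose $\delta=s\theta/(4K^2)$, so that $I(u;Y)\le n(\mathsf C-\delta)$. On the other hand, order the edges and use the chain rule, data processing and \eqref{hb}:
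\[
n\mathsf C-I(u;Y)=\sum_eI(Y_e;Y_{<e})\le\sum_eI(x_e;Y_{\sim e})\le\sum_e\bE[\langle x_e\rangle_0^2].
\]
Thus, for some edge $e=\{a,b\}$, the estimate $m=\langle x_e\rangle_0$ satisfies $\bE[m^2]\ge\delta$.

\emph{Cutting.} The posterior given $Y_{\sim e}$ is invariant under $u\to-u$, so it gives $(u_a,u_b)$ the law $\frac14(1+mu_au_b)$. After cutting $e$ we have $x_i=u_a$ and $x_j=u_b$. The law of this pair is multiplied by $(1+t_iu_a)(1+t_ju_b)$ and renormalized, where $t_i=\tanh l_i$ and $t_j=\tanh l_j$. A direct computation gives
\[
\langle x_ix_j\rangle-\langle x_i\rangle\langle x_j\rangle=\frac{m(1-t_i^2)(1-t_j^2)}{(1+mt_it_j)^2}.
\]
The variables $m$, $|t_i|$, $|t_j|$ are independent, and $|m|\ge m^2$. Hence $C(i,j)\ge\delta(1-\theta)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}, LDPC]
\emph{Local estimate.} This step is the instability argument of \cite{RSU}. Let $W'$ be the channel that reveals its input with probability $s$ and otherwise acts as $W$. Let $\mathsf a_0=\mathrm{BEC}(\delta)$. Let $\mathsf a_{t+1}$ be the channel seen by the parity of $q$ independent uniform bits, each observed through both $W'$ and $\mathsf a_t$.

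Write $p(\mathsf a)$ for twice the error probability of a symmetric channel $\mathsf a$. We use three standard facts \cite{RU}. The channel $\mathsf a$ is a degradation of $\mathrm{BEC}(p)$ for every $p\le p(\mathsf a)$. The recursion above preserves degradation. The Bhattacharyya parameter of $\mathsf a$ is at least $p(\mathsf a)$.

Let $W'_L$ be the channel that sends one bit $L$ times through $W'$. Its half-loglikelihood $S$ is a sum of $L$ independent terms, and by Jensen's inequality
\[
p(W'_L)=\bE\min\{1,\exp(-2S)\}=((1-s)B)^L\,\tilde\bE\exp(-|S_L|)\ge((1-s)B)^L\exp(-O(\sqrt L)).
\]
Since $\lambda'>1$, we can fix $L$ with $q^Lp(W'_L)\ge4$. Fix also $\xi\in(0,1)$ with $(1-\xi)^{q^L}\ge\frac12$. Neither choice depends on $\delta$.

Put $p=\min\{p(\mathsf a_t),\xi\}$, and run $L$ steps of the recursion from $\mathrm{BEC}(p)$. With probability at least $q^Lp/2$, exactly one of the $q^L$ leaves is erased, and the resulting channel is then $W'_L$. Hence
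\[
p(\mathsf a_{t+L})\ge2\min\{p(\mathsf a_t),\xi\}.
\]
So for every $\delta>0$ we can choose $t\ge1$ with $p(\mathsf a_t)\ge\xi$.

\emph{Entropy balance.} Let $\tilde x$ be uniform on the code obtained by deleting the checks in $\mathcal M$, and let $\tilde Y$ be its output. Given the parities of $\tilde x$ at $\mathcal M$, it is uniform on a coset of the original code. By channel symmetry its conditional entropy is then $H(x|Y)$. Therefore
\begin{equation}\label{bal}
H(x|Y)+\delta N\ge H(\tilde x|\tilde Y)\ge H(\tilde x_T|\tilde Y)\ge s\sum_eH(\tilde x_e|\tilde Y,\tilde x_{T\setminus\{e\}}).
\end{equation}
The last step is the chain rule followed by further conditioning.

To bound the term of $e$ from below, reveal in addition all bits other than $e$ that lie outside the two trees, and the parities at all vertices of $\mathcal M$ of depth less than $t$. A leaf outside $\mathcal M$ now determines its parent edge, while a leaf in $\mathcal M$ imposes no constraint. Up to known signs, what remains is a tree code in which $\tilde x_e$ is seen through $W$ and two independent copies of $\mathsf a_t$. Bhattacharyya parameters multiply under independent observations. The resulting estimate $m$ of $\tilde x_e$ thus has $\bE\sqrt{1-m^2}\ge B\xi^2$, and \eqref{hb} gives $\bE\,h(m)\ge B^2\xi^4$.

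Choose $\delta=sB^2\xi^4/2$. Then \eqref{bal} gives $H(x|Y)\ge\delta n$, so some edge $e$ has $H(x_e|Y)\ge\delta$. By \eqref{hb}, $\bE\sqrt{1-\langle x_e\rangle^2}\ge\delta$.

\emph{Cutting.} Cut this edge. The product of all checks gives $x_i=x_j$, so the new code is the old one with $x_e$ transmitted twice. The extra observation multiplies the Bhattacharyya parameter by $B$. Hence
\[
C(i,j)=\bE[1-\langle x_i\rangle^2]\ge\Bigl(\bE\sqrt{1-\langle x_i\rangle^2}\Bigr)^2\ge B^2\delta^2.\qedhere
\]
\end{proof}

\section{\sc Conclusion}

Bounded degrees force the correlations of the MAP decoder to decay exactly when $\lambda\le1$. Beyond this point some further property of the graph is needed, and Theorem \ref{t3} gives one that suffices up to the BP threshold. We have not determined the optimal rate of decay of $C(i,j)$, either for $\lambda<1$ or at $\lambda=1$. Nor have we addressed the exchange of the limits of block length and number of BP iterations, proved in \cite{KM} for LDGM codes on the BSC at high noise. Our arguments use the fact that the posterior is matched to the noise, and this fails on a computational tree where outputs are repeated.

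\appendix
\section{\sc Explorations of the Graph}

\subsection{Exploration for LDGM codes}\label{a1}

We prove Lemma \ref{l1}. By induction, every element of $U_t$ is a sum of sets $\partial j$ with $j\notin R_t$. Each node of $P_t$ belongs to some element of $U_t$, and so has a neighbor outside $R_t$. This has two consequences.

First, if the bits outside $R_t$ are within distance $2t$ of $i$, then $P_t$ is within distance $2t+1$ and $Q_t$ is within distance $2t+2$. The distance bounds follow by induction.

Second, each node of $P_t$ has at most $q$ neighbors in $R_t$, so that $|Q_t|\le q\dim U_t$. The linear map $A\mapsto A\cap P_t$ sends $U_t^+$ onto the subsets of $P_t$, and its kernel is $U_{t+1}$. Hence
\[
\dim U_{t+1}=\dim U_t^+-\dim U_t\le\#\{j\in Q_t:\ j\text{ open}\}.
\]
The states of the bits of $R_t$ have not been examined before step $t$. Given the past, $\dim U_{t+1}$ is thus dominated by $\mathrm{Bin}(q\dim U_t,p)$. Since $\dim U_0\le1$, the lemma follows. \qed

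\subsection{Exploration for LDPC codes}\label{a2}

We prove Lemma \ref{l3}. Grow a random set $\Gamma$, starting from $\{i\}$. If $\Gamma$ is a codeword, stop and output it. Otherwise take the first check that $\Gamma$ violates. This check has a neighbor in $\Gamma$, so it has at most $q$ neighbors outside $\Gamma$. Add one of these uniformly at random, or abort if there is none.

Let $\gamma\ni i$ be a circuit, and suppose that $\Gamma$ is a proper subset of $\gamma$. By minimality $\Gamma$ is not a codeword. The chosen check is satisfied by $\gamma$, so it has a neighbor in $\gamma\setminus\Gamma$. The next bit therefore lies in $\gamma$ with probability at least $1/q$. It follows that the output is $\gamma$ with probability at least $q^{-(|\gamma|-1)}$. These events are disjoint for distinct circuits. \qed

\end{document}
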